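\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}

\newcommand*{\Z}{\mathbb Z}
\newcommand*{\K}{\mathcal K}
\newcommand*{\B}{\textup{B}}
\newcommand*{\N}{\textup{N}}
\newcommand*{\CN}{\textup{CN}}
\newcommand*{\sd}{\textup{sd}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\subpart}[1]{\smallskip\noindent\textbf{#1:}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Homotopy types of box complexes by uncrossing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{C} Csorba proved that every finite free $\Z_2$-simplicial complex
is $\Z_2$-homotopy equivalent to the box complex of a graph. We give a short
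proof which works directly from the definitions. The box complex of Csorba's
graph contains a copy of the given complex, and we retract it onto this copy
by moving each point along two explicit line segments.
\end{abstract}

\section{Introduction}

In \cite{MZ} Matou\v{s}ek and Ziegler expressed Lov\'asz's lower bound
\cite{L} for the chromatic number of a graph $G$ through the box complex
$\B(G)$. Csorba showed that all free $\Z_2$-homotopy types of finite
complexes occur in this way:

\begin{thm}[Csorba \cite{C}]\label{boxmain}
For every finite free $\Z_2$-simplicial complex $(\K,\nu)$ there is a graph
$G$ such that $\B(G)$ and $\K$ are $\Z_2$-homotopy equivalent.
\end{thm}

The proof in the 2004 version of \cite{C} first treats the neighborhood
complex by the nerve theorem. It then builds simplicial maps in both
directions and applies the $\Z_2$-carrier lemma twice, using on the way that
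box complexes and neighborhood complexes are homotopy equivalent.
\v{Z}ivaljevi\'c \cite{Z} gave an independent proof based on Bredon's theorem
and Quillen's fiber theorem. Dochtermann and Schultz \cite{DS} obtained a
generalization to $\textup{Hom}(K_n,G)$ from their structure theorems for
twisted products, and Matsushita \cite{Mat} obtained a further one by a
cell-by-cell induction on equivariant simplicial sets. See \cite{DM} for a
survey.

Our proof needs none of these tools and relies on no earlier result about
graph complexes. It also gives an explicit strong $\Z_2$-deformation
retraction. The graph is the one from \cite{C}. The other ingredient is also
classical: we replace a weighted family of sets by the chain of level sets of
its weighted sum. This is the \emph{uncrossing} that underlies the Lov\'asz
extension of a set function \cite{L2}, and it is the usual way to compute
coordinates in a barycentric subdivision (see e.g.\ \cite{Z}). What we add is
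the observation that uncrossing, with the non-faces discarded, already
yields the retraction.

Section \ref{sec2} collects the definitions. In Section \ref{sec3} we prove
the only lemma of the paper and apply it to the neighborhood complex. In
Section \ref{sec4} we deduce Theorem \ref{boxmain} from that lemma.

\section{Preliminaries}\label{sec2}

\subpart{Graphs}
Graphs are finite, undirected and without loops. (For connectedness see
Remark \ref{conn}.) For $A\subseteq V(G)$ let $\CN(A)$ be the set of vertices
adjacent to all members of $A$.

\subpart{Simplicial Complexes}
A \emph{weight} on a finite set is a nonnegative real function $x$ on it, and
$\supp x$ is the set where $x$ is positive. If $x\neq0$, then $[x]$ denotes
$x$ divided by the sum of its values. The realization $\|\mathcal L\|$ of a
finite simplicial complex $\mathcal L$ consists of the weights on its vertex
set with sum $1$ and with support in $\mathcal L$. So if the supports of two
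nonzero weights $x,y$ lie in a common simplex, then the \emph{segment}
\[
[(1-t)x+ty],\qquad 0\le t\le 1,
\]
lies in $\|\mathcal L\|$, and it is continuous in $(x,y,t)$. The simplices of
the barycentric subdivision $\sd(\mathcal L)$ are the chains of nonempty faces
of $\mathcal L$.

\subpart{Neighborhood Complex}
The simplices of $\N(G)$ are the sets $A\subseteq V(G)$ with
$\CN(A)\ne\emptyset$.

\subpart{Box Complex}
Write $A\uplus B=(A\times\{0\})\cup(B\times\{1\})$. The simplices of $\B(G)$
are the sets $A\uplus B$ such that $A,B\in\N(G)$ and each vertex of $A$ is
adjacent to each vertex of $B$. (Then $A$ and $B$ are disjoint, as there are
no loops.) The $\Z_2$-action is $A\uplus B\mapsto B\uplus A$.

\subpart{$\Z_2$-complex}
A \emph{free $\Z_2$-simplicial complex} $(\K,\nu)$ is a complex with a
simplicial involution $\nu$ that fixes no point of $\|\K\|$. In particular
$\nu\sigma\ne\sigma$ for every nonempty face $\sigma$. The spaces $\|\K\|$ and
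$\|\sd(\K)\|$ are $\Z_2$-homeomorphic.

\section{Neighborhood complex}\label{sec3}

Fix a finite free $\Z_2$-simplicial complex $(\K,\nu)$, with vertex set $V$ and
with $P$ as its set of nonempty faces. We assume $V\neq\emptyset$; otherwise
the one-vertex graph proves Theorem \ref{boxmain}. Since $\nu V=V$, we have
$V\notin P$.

Call two sets \emph{nested} if one contains the other (equality is allowed).
For $A,B\subseteq P$ we write $A\asymp B$ if every member of $A$ is nested with
every member of $B$.

\begin{constr}[Csorba \cite{C}]\label{con}
The graph $G$ has vertex set $P$, and $\sigma,\tau\in P$ are adjacent if
$\sigma$ and $\nu\tau$ are nested.
\end{constr}

This relation is symmetric, because $\nu$ is an involution preserving
inclusion. There are no loops, because $\sigma$ and $\nu\sigma$ are different
sets of equal size. By definition, for $A,B\subseteq P$,
\begin{align}
A\in\N(G)&\iff A\asymp\{\sigma\}\text{ for some }\sigma\in P,\label{N}\\
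A\uplus\nu B\in\B(G)&\iff A,B\in\N(G)\text{ and }A\asymp B.\label{B}
\end{align}
In particular every chain in $P$ belongs to $\N(G)$.

\begin{thm}\label{main}
$\|\sd(\K)\|$ is a strong deformation retract of $\|\N(G)\|$.
\end{thm}

The homotopy equivalence $\N(G)\simeq\K$ is due to Csorba \cite{C}. Both
theorems will come from the following formula.

\begin{Def}[uncrossing]
For a weight $p$ on $P$ define a weight $w$ on $V$ and a weight $p^*$ on $P$ by
\[
w(v)=\sum_{\sigma\ni v}p(\sigma),\qquad
p^*(\tau)=\max\Bigl\{0,\ \min_{u\in\tau}w(u)-\max_{v\in V\setminus\tau}w(v)\Bigr\}.
\]
\end{Def}

Thus $\tau\in P$ lies in $\supp p^*$ exactly when all values of $w$ on $\tau$
exceed all its values off $\tau$. The map $p\mapsto p^*$ is visibly
continuous, and it commutes with the involution $p\mapsto\nu p:=p\circ\nu$.

For example, let $\K$ be the $4$-cycle $abcd$ and let $p$ put weight $1$ on the
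edges $\{a,b\}$ and $\{b,c\}$. The level sets $\{w\geq2\}$ and $\{w\geq1\}$ are
$\{b\}$ and $\{a,b,c\}$. Only the first is a face, and $p^*$ is weight $1$ on
$\{b\}$.

\begin{lemma}\label{uncross}
Let $p$ be a weight on $P$, and put $A=\supp p$ and $A^*=\supp p^*$.
\begin{enumerate}
\item[(a)] $A^*$ is a chain. If $A$ is a chain, then $p^*=p$.
\item[(b)] If $\sigma\in P$ and $A\asymp\{\sigma\}$, then
$A^*\asymp\{\sigma\}$. In particular $A\in\N(G)$ implies $A\cup A^*\in\N(G)$.
\item[(c)] If $A\in\N(G)$ and $p\neq0$, then $p^*\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The members of $A^*$ have the form $\{v:w(v)\geq t\}$, so they form a
chain. Suppose that $A$ is the chain $\sigma_1\subsetneq\dots\subsetneq\sigma_k$,
and let $\sigma_0=\emptyset$. Then $w$ equals $p(\sigma_i)+\dots+p(\sigma_k)$
on $\sigma_i\setminus\sigma_{i-1}$ and vanishes on the nonempty set
$V\setminus\sigma_k$. Hence $A^*=A$ and $p^*(\sigma_i)=p(\sigma_i)$.

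(b) Let $u\in\sigma$ and $v\in V\setminus\sigma$. A member of $A$ that contains
$v$ is not a subset of $\sigma$, so it contains $\sigma$. Therefore
\begin{equation}\label{key}
\text{every member of $A$ that contains $v$ also contains $u$,}
\end{equation}
and $w(u)\ge w(v)$. If some $\tau\in A^*$ were not nested with $\sigma$, we
could choose $u\in\sigma\setminus\tau$ and $v\in\tau\setminus\sigma$. Then
$\tau\in A^*$ would give $w(v)>w(u)$, a contradiction. The second claim follows
by \eqref{N}.

(c) Choose $\sigma\in P$ with $A\asymp\{\sigma\}$, and any $\rho\in A$. These
two faces are nested, so $\sigma\cup\rho$ is a face and there is a vertex
$u\in\sigma\cap\rho$. For $v\in V\setminus(\sigma\cup\rho)$, \eqref{key} gives
$w(u)\geq w(v)+p(\rho)>w(v)$. So the set $M$ where $w$ attains its maximum is
contained in $\sigma\cup\rho$. Thus $M\in P$, and $p^*(M)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
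Move $p\in\|\N(G)\|$ along the segment to $[p^*]$. This segment is defined by
(c) and lies in $\|\N(G)\|$ by (b). By (a) it ends in $\|\sd(\K)\|$, and it is
constant if it starts there.
\end{proof}

\section{Box complex}\label{sec4}

To prove Theorem \ref{boxmain} we uncross the two sides of the box complex
separately and then average them.

We write a weight on the vertices of $\B(G)$ as a pair $(p,q)$ of weights on
$P$, where $p(\sigma)$ is the value at $(\sigma,0)$ and $q(\sigma)$ is the value
at $(\nu\sigma,1)$. The support of $(p,q)$ is then $\supp p\uplus\nu(\supp q)$,
and the $\Z_2$-action becomes
\begin{equation}\label{action}
(p,q)\longmapsto(\nu q,\nu p).
\end{equation}
By \eqref{B}, $C\uplus\nu C\in\B(G)$ for every chain $C$. So
$z\mapsto(z/2,z/2)$ is a $\Z_2$-homeomorphism from $\|\sd(\K)\|$ onto a subspace
$D$ of $\|\B(G)\|$.

\begin{proof}[Proof of Theorem \ref{boxmain}]
We show that $D$ is a strong $\Z_2$-deformation retract of $\|\B(G)\|$. Given
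$(p,q)\in\|\B(G)\|$, put $z=(p^*+q^*)/2$ and move along the two segments
\[
(p,q)\ \longrightarrow\ [(p^*,q^*)]\ \longrightarrow\ [(z,z)].
\]
Let $A,B,A^*,B^*$ be the supports of $p,q,p^*,q^*$. By \eqref{B} we have
$A,B\in\N(G)$ and $A\asymp B$. One of $p,q$ is nonzero, so $(p^*,q^*)$ and $z$
are nonzero by Lemma \ref{uncross}(c).

\emph{The first segment lies in $\|\B(G)\|$.}
Lemma \ref{uncross}(b), applied to $p$, turns $A\asymp B$ into
$A\cup A^*\asymp B$. Applied to $q$, it turns this into
\[
A\cup A^*\asymp B\cup B^*.
\]
It also shows that both families belong to $\N(G)$. So
$(A\cup A^*)\uplus\nu(B\cup B^*)$ is a simplex of $\B(G)$, and it contains both
endpoints.

\emph{The second segment lies in $\|\B(G)\|$ and ends in $D$.}
By Lemma \ref{uncross}(a), $A^*$ and $B^*$ are chains, and we have just seen
that $A^*\asymp B^*$. Hence $C=A^*\cup B^*=\supp z$ is a chain. The simplex
$C\uplus\nu C$ contains both endpoints, and $[(z,z)]\in D$.

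The maps $(p,q)\mapsto(p^*,q^*)$ and $(p,q)\mapsto(z,z)$ are continuous and
commute with \eqref{action}, so the motion is a $\Z_2$-homotopy. On $D$ we have
$p=q=p^*=q^*=z$ by Lemma \ref{uncross}(a), so the points of $D$ do not move.
\end{proof}

\begin{rem}\label{conn}
In \cite{C} graphs are connected by convention. In $G$, each $\sigma$ is
adjacent to $\nu\sigma$, which is adjacent to all faces nested with $\sigma$.
So $G$ is connected whenever the orbit space $\|\K\|/\nu$ is. This covers all
cases in which a connected graph can exist. Indeed, if $H$ is a connected graph
with an edge, then $\|\B(H)\|/\Z_2$ is connected: the action identifies $(u,0)$
with $(u,1)$, and each edge $uv$ of $H$ gives an edge $\{u\}\uplus\{v\}$ of
$\B(H)$.
\end{rem}

\end{document}
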